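# A short proof of the minimax rates for federated private nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chakraborty and Vuursteen determined, up to logarithmic factors, the global and pointwise minimax rates for regression over Besov balls when each server has its own sample size and privacy budget. We give a short, self-contained proof of their theorem. One total variation inequality gives both lower bounds, and one estimator gives both upper bounds. The proof also removes the logarithmic factors and weakens the assumptions on the privacy parameters.

## 1. Setting and result

### The model

Server $j\in\{1,\dots,m\}$ holds a sample $Z_j$ of $n_j$ records $Z_{ji}=(X_{ji},Y_{ji})$, where
$$
Y_{ji}=f(X_{ji})+\xi_{ji},\qquad X_{ji}\sim U[0,1],\qquad \xi_{ji}\sim N(0,1),
$$
and all the $X_{ji}$ and $\xi_{ji}$ are independent. Put $N=\sum_j n_j$. Using its own independent randomness, server $j$ releases a transcript $T_j$ that is $(\varepsilon_j,\delta_j)$-private:
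$$
\mathbb P(T_j\in F\mid Z_j=z)\le e^{\varepsilon_j}\,\mathbb P(T_j\in F\mid Z_j=z')+\delta_j \tag{1}
$$
for all measurable $F$ and all $z,z'$ differing in one record. As in [1], $0<\varepsilon_j\le\bar\varepsilon$ for a constant $\bar\varepsilon$. An estimator is a function of $T=(T_1,\dots,T_m)$. We write $Q_f$ for the law of $T$.

Fix $2\le p\le\infty$, $1\le q\le\infty$, $R>0$, and $\alpha$ with $\nu:=\alpha-1/p>0$. Fix an integer $r>\alpha$ and an $r$-regular orthonormal wavelet basis $(\psi_{lk})_{l\ge l_0}$ of $L_2[0,1]$, as constructed in [2]. Level $l_0$ consists of the scaling functions, and each level $l>l_0$ consists of $2^l$ wavelets. We use three standard properties.

* **(W1)** Each $\psi_{lk}$ is supported in an interval of length $O(2^{-l})$. An interval of length $t$ meets $O(1+2^lt)$ supports of level $l$.
* **(W2)** $\|\psi_{lk}\|_\infty\lesssim 2^{l/2}$ and $\|\psi_{lk}^{(r)}\|_\infty\lesssim 2^{l(r+1/2)}$.
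* **(W3)** For $l>l_0$, $\psi_{lk}$ is orthogonal to the space $\mathcal P$ of polynomials of degree less than $r$.

With $f_{lk}=\langle f,\psi_{lk}\rangle$, the Besov ball is
$$
\mathcal F=\{f:\|f\|_{\mathcal B}\le R\},\qquad 
\|f\|_{\mathcal B}=\Big\|\big(2^{l(\nu+1/2)}\|(f_{lk})_k\|_{\ell_p}\big)_{l\ge l_0}\Big\|_{\ell_q}.
$$
For $f\in\mathcal F$, (W1) and (W2) show that $f_l:=\sum_kf_{lk}\psi_{lk}$ satisfies $\|f_l\|_\infty\lesssim2^{-l\nu}$. Hence $f=\sum_lf_l$ converges uniformly, and $\|f\|_\infty\le B$ for a constant $B$.

Fix $x_0\in[0,1]$. The two minimax risks are
$$
\mathcal R_{\rm glob}=\inf\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|_2^2,\qquad 
\mathcal R_{\rm pt}=\inf\sup_{f\in\mathcal F}\mathbb E_f|\hat f(x_0)-f(x_0)|^2,
$$
where the infima run over all mechanisms satisfying (1) and all estimators.

Take $\gamma=\alpha$ for the global risk and $\gamma=\nu$ for the pointwise risk. Set
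$$
v_j(x)=n_j^2\varepsilon_j^2\wedge n_jx,\qquad V(x)=\sum_jv_j(x).
$$
The function $V(x)/x^{2\gamma+2}$ decreases strictly and continuously from $\infty$ to $0$. So there is a unique $D>0$ with $V(D)=D^{2\gamma+2}$, and
$$
d:=D\vee1\quad\text{satisfies}\quad V(d)\le d^{2\gamma+2}. \tag{2}
$$

**Theorem.** *Let $(\mathcal R,\gamma)$ be $(\mathcal R_{\rm glob},\alpha)$ or $(\mathcal R_{\rm pt},\nu)$.*

*(a) For all $\delta_j\ge0$, we have $\mathcal R\lesssim D^{-2\gamma}\wedge1$.*

*(b) Suppose that, for constants $A,\kappa>0$ and numbers $\eta_j\ge0$,*
$$
\delta_j\le A\varepsilon_j\Big(\frac{\sqrt{n_j}\,\varepsilon_j}{d}\Big)^{1+\kappa}+\eta_j\ \ \text{for all }j,
\qquad \sum_jn_j\eta_j\le A\,d^{\gamma+1}. \tag{H}
$$
*Then $\mathcal R\gtrsim D^{-2\gamma}\wedge1$.*

Implied constants depend only on $\alpha,p,R$ and the basis, and in the lower bounds also on $\bar\varepsilon,A,\kappa$.

### Previous results

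Theorem 2.1 of Cai, Chakraborty and Vuursteen [1] assumes $\nu>1/2$ and gives:

* the global rate up to a factor $\log N\cdot\log(1/\min_j\delta_j)$, if $\delta_j\lesssim(\sqrt{n_j}\,\varepsilon_j^2/d)^{1+\kappa}$ for all $j$;
* the pointwise rate up to a factor $\log N$, if $\sum_jn_j\delta_j\to0$.

The first hypothesis implies (H) with $\eta_j=0$, because $\varepsilon_j^{1+\kappa}\le\bar\varepsilon^{\kappa}\varepsilon_j$. The second implies (H) with $\eta_j=\delta_j$. **Thus our theorem contains Theorem 2.1 of [1], with its logarithmic factor $M_N$ replaced by $1$.**

The proof in [1] has four parts. The global lower bound uses the multivariate van Trees inequality, a score attack on the Fisher information matrix, and exponential moment estimates. The pointwise lower bound uses a coupling, the group privacy lemma of Karwa and Vadhan [3], a conversion from approximate to pure max-divergence, and Pinsker's inequality. The two upper bounds use different noise mechanisms, and both need an analysis of clipping bias.

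We know of no other proof of the full statement. The closest later arguments are the following.

* Cai and Li [4] prove a federated van Trees inequality, even for fully interactive protocols, and deduce the global lower bound over Sobolev classes. They assume zero-concentrated privacy. This covers $\delta_j=0$, but it does not follow from (1) when $\delta_j>0$: consider publishing the sample with probability $\delta_j$.
* Auddy, Cai and Chakraborty [5] combine Assouad's lemma with a total variation bound for federated classification. Ng, Berrett and Yu [6] use a coupling bound for mean estimation with $\delta_j=0$.
* Cai, Chakraborty and Vuursteen [7] obtain sharp adaptive rates for density estimation with homogeneous servers, using a mechanism with $\delta=0$.

Simply inserting the coupling bound [1, Lemma 4.6] into Assouad's lemma does not prove the global statement. It leaves a remainder of order $d^{-\alpha-1}\sum_jn_j\delta_j$. For the admissible choice $n_j=\varepsilon_j=1$ and $\delta_j=d^{-1-\kappa}$, this equals $d^{\alpha-\kappa}$, which diverges when $\kappa<\alpha$.

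### What is new

**One lower-bound argument.** We differentiate the probability of a single event and project its indicator onto the individual transcripts. Bessel's inequality then adds up the servers' contributions. The terms $\delta_j$ are handled by one truncation and Hölder's inequality. The argument is scalar and uses no van Trees inequality, coupling, group privacy or max-divergence.

**One estimator.** The servers use only the signs of the responses, so nothing is clipped. A monotonicity inequality recovers $f$ on each cell of a partition, and this cellwise bound controls both risks.

**A stronger conclusion.** The rates are sharp up to constants and are attained with $\delta_j=0$. Either hypothesis of [1] suffices for either risk, and $\nu>0$ is enough.

Several ingredients are borrowed, and we prove each in the form needed. Inequality (5) is the basic step of tracing and score attacks [8, 9], also used in [1]. The projection is Hájek's [10], and the reductions to testing are those of Le Cam and Assouad [11]. The Laplace mechanism is from [12] and the server weights are from [1]. Using signs is familiar from private Gaussian mean estimation (see, e.g., [13]). The decoding step follows Céa's lemma from Galerkin approximation.

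Throughout, $K=2^L$ is the smallest power of two with $K\ge d$ and $L>l_0$. Thus $K\asymp d$.

## 2. The lower bounds

Assume (H) and fix any private mechanisms. We write $\|\cdot\|_u$ for the $L_u$ norm of a function or a random variable.

### One server

Let $f$ be any bounded regression function, and let $g$ satisfy
$$
\|g\|_\infty\le1,\qquad\|g\|_1\le1/d. \tag{3}
$$
The score of server $j$ in direction $g$ is $S_j=\sum_i\xi_{ji}\,g(X_{ji})$.

**Lemma 1.** *For every square-integrable $h=h(T_j)$, with the convention $0\cdot\infty=0$,*
$$
|\mathbb E_f[hS_j]|\lesssim\frac{\sqrt{v_j(d)}\,\|h\|_2+n_j\eta_j\|h\|_\infty}{d}.
$$
*The constant does not depend on $f$.*

*Proof.* Drop the index $j$ and normalize so that $\|h\|_2=1$. By Cauchy–Schwarz and (3),
$$
|\mathbb E[hS]|\le\sqrt n\,\|g\|_2\le\sqrt{nd}/d .
$$
It therefore suffices to prove the lemma with $n\varepsilon$ in place of $\sqrt{v(d)}$.

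For a measurable set $F$, let $\pi(z)$ be the probability of $\{T\in F\}$ given that record $i$ equals $z$. Integrating (1) over the other records gives $\pi(z)\le e^\varepsilon\pi(z')+\delta$ for all $z,z'$. Averaging over $z'$, and separately over $z$, yields
$$
|\pi(z)-\mathbb P(T\in F)|\le(e^\varepsilon-1)\,\mathbb P(T\in F)+\delta .
$$
The variable $\xi_ig(X_i)$ is a centered function of record $i$, and its $L_1$ norm is at most $1/d$. Conditioning on record $i$ and summing over $i$, we obtain
$$
\big|\mathbb E[\mathbf 1\{T\in F\}\,S]\big|\le\frac nd\Big((e^\varepsilon-1)\,\mathbb P(T\in F)+\delta\Big). \tag{4}
$$
A bounded function $h_0$ of $T$ equals $\int_0^{\|h_0\|_\infty}(\mathbf 1\{h_0>t\}-\mathbf 1\{h_0<-t\})\,dt$. Since $e^\varepsilon-1\lesssim\varepsilon$, integrating (4) gives
$$
|\mathbb E[h_0S]|\lesssim\frac nd\big(\varepsilon\|h_0\|_1+\delta\|h_0\|_\infty\big). \tag{5}
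$$

Put $\lambda=(\sqrt n\,\varepsilon/d)^{1+\kappa}$ and take $h_0=h\,\mathbf 1\{|h|\le1/\lambda\}$. Then $\|h_0\|_1\le1$, and (H) gives $\delta\|h_0\|_\infty\le A\varepsilon+\eta\|h\|_\infty$. So (5) bounds the contribution of $h_0$ as required.

For the remainder, Chebyshev's inequality gives $\mathbb P(|h|>1/\lambda)\le\lambda^2$. Given the design points, $S$ is a centered Gaussian variable of variance at most $n$. Hence $\|S\|_{2+2/\kappa}\lesssim\sqrt n$. Hölder's inequality with exponents $2$, $2+2\kappa$ and $2+2/\kappa$ now gives
$$
|\mathbb E[(h-h_0)S]|\le\|h\|_2\;\mathbb P(|h|>1/\lambda)^{\frac1{2+2\kappa}}\,\|S\|_{2+2/\kappa}
\lesssim\lambda^{\frac1{1+\kappa}}\sqrt n=\frac{n\varepsilon}d.\qquad\square
$$

### All servers

**Lemma 2.** *For all bounded measurable $f$ and $g$,*
$$
\mathrm{TV}(Q_f,Q_{f+g}):=\sup_F|Q_f(F)-Q_{f+g}(F)|\lesssim d^\gamma\max\big(\|g\|_\infty,\ d\|g\|_1\big).
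$$

*Proof.* Fix a measurable set $F$. By rescaling and the mean value theorem, it suffices to show that $t\mapsto Q_{f+tg}(F)$ has derivative $O(d^\gamma)$ when $g$ satisfies (3). Since $f$ is arbitrary, we need only consider $t=0$.

Let $S=\sum_jS_j$ and $\Psi=\mathbf 1\{T\in F\}$. The likelihood ratio of the data under $f+tg$ against $f$ is $\exp\big(tS-\frac{t^2}2\sum_{j,i}g(X_{ji})^2\big)$. For $|t|\le1$, its derivative is dominated by the integrable variable $(|S|+N)e^{|S|}$. The mechanisms do not depend on $t$, so
$$
\frac{\partial}{\partial t}Q_{f+tg}(F)\Big|_{t=0}=\mathbb E_f[\Psi S].
$$

Put $h_j=\mathbb E[\Psi\mid T_j]-\mathbb E\Psi$, so that $|h_j|\le1$. The pairs $(Z_j,T_j)$ are independent, which has two consequences.

First, $\mathbb E[\Psi\mid Z_j,T_j]=\mathbb E[\Psi\mid T_j]$. As $S_j$ is centered, this gives $\mathbb E[\Psi S_j]=\mathbb E[h_jS_j]$.

Second, the $h_j$ are orthogonal. Since $\mathbb E[\Psi h_j]=\|h_j\|_2^2$, Bessel's inequality gives $\sum_j\|h_j\|_2^2\le\|\Psi\|_2^2\le1$.

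Lemma 1, Cauchy–Schwarz, (2) and (H) now yield
$$
|\mathbb E[\Psi S]|\lesssim\frac1d\sum_j\Big(\sqrt{v_j(d)}\,\|h_j\|_2+n_j\eta_j\Big)
\le\frac{\sqrt{V(d)}+Ad^{\gamma+1}}d\lesssim d^\gamma.\qquad\square
$$

### Proof of part (b)

If $\mathrm{TV}(Q,Q')\le1/2$, then every real statistic $U$ and every real number $a$ satisfy
$$
\mathbb E_QU^2+\mathbb E_{Q'}(U-a)^2\ge a^2/4. \tag{6}
$$
Indeed, $U^2+(U-a)^2\ge a^2/2$, and the measure $Q\wedge Q'$ has mass at least $1/2$. Below, $c>0$ is a sufficiently small constant.

**Global risk.** Let $a=cK^{-\alpha-1/2}$, and put $f_\omega=a\sum_k\omega_k\psi_{Lk}$ for $\omega\in\{0,1\}^K$. Then $\|f_\omega\|_{\mathcal B}\le c\le R$. By (W1) and (W2),
$$
\|a\psi_{Lk}\|_\infty\lesssim cK^{-\alpha},\qquad\|a\psi_{Lk}\|_1\lesssim cK^{-\alpha-1}.
$$
By Lemma 2, flipping one bit of $\omega$ changes $Q_{f_\omega}$ by at most $1/2$ in total variation. For each $k$, pair the vertices that differ in bit $k$ and apply (6) to $U=\langle\hat f,\psi_{Lk}\rangle$. This gives
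$$
\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|_2^2
\ge\sum_k2^{-K}\sum_\omega\mathbb E_{f_\omega}\big(\langle\hat f,\psi_{Lk}\rangle-a\omega_k\big)^2
\ge\frac{Ka^2}8\gtrsim d^{-2\alpha}.
$$

**Pointwise risk.** Fix a smooth function $G$ supported in $[-1,1]$ with $G(0)=1$, and let $G_K(x)=G(K(x-x_0))$. We check the usual scaling bound $\|G_K\|_{\mathcal B}\lesssim K^\nu$.

* A level $l\le L$ has $O(1)$ nonzero coefficients, each $O(2^{l/2}/K)$. Its term in the norm is $O(K^\nu(2^l/K)^{\nu+1})$.
* A level $l>L$ has $O(2^l/K)$ nonzero coefficients. By (W3) and Taylor's theorem, each is $O(2^{-l/2}(K/2^l)^r)$. Its term in the norm is $O(K^\nu(K/2^l)^{r-\alpha})$.

Summing the two geometric series proves the bound. Hence $g=cK^{-\nu}G_K$ lies in $\mathcal F$. Also $\|g\|_\infty\lesssim cK^{-\nu}$ and $\|g\|_1\lesssim cK^{-\nu-1}$, so Lemma 2 gives $\mathrm{TV}(Q_0,Q_g)\le1/2$. Applying (6) with $U=\hat f(x_0)$ and $a=g(x_0)$ gives
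$$
\mathcal R_{\rm pt}\ge c^2K^{-2\nu}/8\gtrsim d^{-2\nu}.\qquad\square
$$

## 3. The upper bounds

If $D<1$, the estimator $\hat f=0$ has risk at most $B^2$, which suffices. So assume $D\ge1$, in which case $K\asymp D$.

Partition $[0,1]$ into $K$ intervals $I$ of equal length, called cells. Let
$$
e_I(f)=\min_{P\in\mathcal P}\ \sup_I|f-P|.
$$
We need one classical approximation bound, whose proof we include.

**Lemma 3.** *For $f\in\mathcal F$, we have $\|(e_I(f))_I\|_{\ell_p}\lesssim K^{-\nu}$.*

*Proof.* Let $\mu_{lI}$ be the maximum of $2^{l/2}|f_{lk}|$ over those $k$ for which the support of $\psi_{lk}$ meets $I$. Approximate $f_l$ on $I$ by a Taylor polynomial if $l\le L$, and by $0$ otherwise. By (W1) and (W2),
$$
e_I(f_l)\lesssim\min(1,2^l/K)^r\,\mu_{lI}.
$$
Each support meets $O(\max(1,K/2^l))$ cells, so $\|(\mu_{lI})_I\|_{\ell_p}\lesssim\max(1,K/2^l)^{1/p}\,2^{-l\nu}$. Since $e_I(f)\le\sum_le_I(f_l)$ and $0<\nu<r-1/p$,
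$$
\|(e_I(f))_I\|_{\ell_p}\lesssim\sum_l\min(1,2^l/K)^{r-1/p}\,2^{-l\nu}\lesssim K^{-\nu}.\qquad\square
$$

### The messages

Write $\langle u,w\rangle_I=K\int_Iuw$, with norm $\|\cdot\|_I$. Fix an orthonormal basis of $\mathcal P\subset L_2[0,1]$. Transport it affinely to $I$ and extend it by zero, obtaining a vector $b_I=(b_{I1},\dots,b_{Ir})$ of functions that are orthonormal for $\langle\cdot,\cdot\rangle_I$. For a constant $\beta$ we have $\sum_s|b_{Is}|\le\beta$, and hence
$$
\sup_I|P|\le\beta\|P\|_I\qquad(P\in\mathcal P). \tag{7}
$$

For every cell $I$, server $j$ releases the vector
$$
T_{jI}=\frac K{n_j}\Big(\sum_i\mathbf 1\{Y_{ji}>0\}\,b_I(X_{ji})+\frac{2\beta}{\varepsilon_j}W_{jI}\Big)\in\mathbb R^r,
$$
where all coordinates of the $W_{jI}$ are independent with density $e^{-|w|}/2$.

A record lies in only one cell. Replacing it therefore changes the whole array of sums by at most $2\beta$ in $\ell_1$ norm. This changes the density of the release by a factor of at most $e^{\varepsilon_j}$, so the release is $(\varepsilon_j,0)$-private.

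Let $\Phi$ be the standard normal distribution function, and let $|\cdot|$ denote the Euclidean norm. Define
$$
\Lambda_I(u)=\big(\langle\Phi\circ u,\,b_{Is}\rangle_I\big)_{s\le r}.
$$
Since $\mathbb P(Y>0\mid X)=\Phi(f(X))$, the vector $T_{jI}$ has mean $\Lambda_I(f)$. Since $\mathbb E\,b_{Is}(X)^2=1/K$,
$$
\mathbb E|T_{jI}-\Lambda_I(f)|^2\le\frac{rK}{n_j}+\frac{8r\beta^2K^2}{n_j^2\varepsilon_j^2}\lesssim\frac{D^2}{v_j(D)}.
$$
By independence, the weighted average $\bar T_I=\sum_jv_j(D)\,T_{jI}/V(D)$ satisfies
$$
\mathbb E|\bar T_I-\Lambda_I(f)|^2\lesssim D^2/V(D)=D^{-2\gamma}. \tag{8}
$$

### The estimator and proof of part (a)

On each cell $I$, let $\hat f$ minimize $|\Lambda_I(P)-\bar T_I|$ over the compact set
$$
\mathcal P_I=\{P\in\mathcal P:\ \sup_I|P|\le2B\}.
$$
Break ties lexicographically in the coefficients, which makes $\hat f$ measurable.

On $[-2B,2B]$ we have $\Phi'\ge c_B:=\Phi'(2B)>0$. So for $P_1,P_2\in\mathcal P_I$,
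$$
c_B\|P_1-P_2\|_I^2\le\langle\Phi\circ P_1-\Phi\circ P_2,\,P_1-P_2\rangle_I
\le|\Lambda_I(P_1)-\Lambda_I(P_2)|\;\|P_1-P_2\|_I. \tag{9}
$$
The second inequality follows by expanding $P_1-P_2$ in the basis $b_I$ and applying Cauchy–Schwarz.

Let $P^*$ attain $e_I(f)$. Since $e_I(f)\le\|f\|_\infty\le B$, we have $P^*\in\mathcal P_I$. Bessel's inequality and $\Phi'\le1$ give $|\Lambda_I(P^*)-\Lambda_I(f)|\le e_I(f)$. By (9) and the minimizing property of $\hat f$,
$$
c_B\|\hat f-P^*\|_I\le|\Lambda_I(\hat f)-\Lambda_I(P^*)|
\le2|\bar T_I-\Lambda_I(P^*)|
\le2|\bar T_I-\Lambda_I(f)|+2e_I(f).
$$
Combining this with (7) and (8), we obtain for every cell
$$
\mathbb E_f\sup_I|\hat f-f|^2\lesssim e_I(f)^2+D^{-2\gamma}. \tag{10}
$$

**Pointwise risk** ($\gamma=\nu$). Apply (10) to the cell containing $x_0$. Lemma 3 gives $e_I(f)\lesssim K^{-\nu}$, so the risk is $O(D^{-2\nu})$.

**Global risk** ($\gamma=\alpha$). Average (10) over the cells. Since $p\ge2$, Lemma 3 gives
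$$
\frac1K\sum_Ie_I(f)^2\le K^{-2/p}\,\|(e_I(f))_I\|_{\ell_p}^2\lesssim K^{-2\alpha}.
$$
So the risk is $O(D^{-2\alpha})$. This completes the proof of the theorem. $\square$

## 4. Two remarks

**Constants.** The upper bound uses the known Gaussian noise law, and its constant contains $c_B^{-2}$, which grows quickly with $R$. As in [1], the noise law is known and $R$ is fixed. We make no claim about the optimal dependence on $R$.

**Interaction.** When (H) holds with all $\eta_j=0$, both lower bounds extend to interactive protocols. This gives an $(\varepsilon,\delta)$ counterpart of the regression bound in [4].

Suppose the full transcript $T$ is $(\varepsilon_j,\delta_j)$-private in $Z_j$ for every fixed value of the other samples. Suppose also that $Z_1,\dots,Z_m$ are conditionally independent given $T$. This holds after any finite sequence of public messages, each computed from the public history and one server's data and private randomness.

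Put $h_j=\mathbb E[S_j\mid T]$. For $j\ne k$, conditional independence gives $\mathbb E[h_jh_k]=\mathbb E[S_jS_k]=0$. Averaging over the other samples shows that $T$ satisfies (1) as an output of $Z_j$, so Lemma 1 applies. Since $\|h_j\|_2^2=\mathbb E[h_jS_j]$, it gives $\|h_j\|_2\lesssim\sqrt{v_j(d)}/d$. Therefore
$$
|\mathbb E[\Psi S]|\le\Big\|\sum_jh_j\Big\|_2\lesssim\sqrt{V(d)}/d\le d^\gamma .
$$
Lemma 2 and part (b) follow as before.
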